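\documentclass[12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\D}{D}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\begin{document}

\title{\textbf{Bertrand's postulate, Legendre's conjecture,\\ and subgroup growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bou-Rabee and McReynolds proved a version of Bertrand's postulate for indices of subgroups of finitely generated complex linear groups. We show that the constant in their theorem can be taken arbitrarily close to $1$, with a family of subgroups that is prime in the whole group, and over any field. For normal subgroups we prove an estimate of Legendre type. If a finitely generated group has quotient dimension $d<\infty$, then every interval $[x,x+x^{1-1/(2d)+o(1)}]$ and almost every interval $[x,x+x^{1-1/d+o(1)}]$ contains the order of one of its finite quotients. The second exponent is optimal for every such group. We also show that residual averages of finitely generated linear groups are finite in every characteristic.
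\end{abstract}

keywords: \emph{Bertrand's postulate, short intervals, residual finiteness, subgroup growth}

MSC code: 20E07, 20E18, 11N25

\section{Introduction and main results}

Bertrand's postulate bounds the ratio of two consecutive primes by $2$. It is the first of several increasingly strong statements. The Prime Number Theorem makes the ratio tend to $1$, a theorem of Hoheisel bounds the gap after a large prime $p$ by $p^{1-\eta}$, and Legendre's conjecture asks for a gap of size $O(\sqrt p)$. Bou-Rabee and McReynolds \cite{BM} carried the first statement over to groups. This article is about the others.

A family $\{\Delta_j\}$ of finite index subgroups of a group $\Gamma$ is \emph{prime} if
\[ [\Gamma:\Delta_1\cap\dots\cap\Delta_j]=[\Gamma:\Delta_1]\cdots[\Gamma:\Delta_j] \]
for all $j$. Let $\Gamma$ be an infinite finitely generated linear group over $\C$. By \cite[Theorem 1.1]{BM}, some finite index subgroup of $\Gamma$ has a normal, prime family whose indices increase with bounded ratios. By \cite[Theorem 1.2]{BM}, for each $\delta>0$ there is a family of normal subgroups of $\Gamma$ itself with $[\Gamma:\Delta_j]<[\Gamma:\Delta_{j+1}]<[\Gamma:\Delta_j]^{1+\delta}$. These results suggest two questions.

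\textbf{Question 1.} (Prime Number Theorem) \emph{Does a finitely generated infinite linear group have a prime family in which the ratio of consecutive indices tends to $1$?}

\textbf{Question 2.} (Legendre's conjecture) \emph{How long must an interval be in order to contain the index of a normal subgroup?}

An \emph{infinite representation} of $\Gamma$ over a field $k$ is a homomorphism $\Gamma\to\GL(n,k)$ with infinite image. Our first theorem answers Question 1 over every field.

\begin{thm}\label{Prime}
Let $\Gamma$ be a finitely generated group with an infinite representation over a field $k$. Then $\Gamma$ has an infinite prime family $\{\Delta_j\}$ with strictly increasing indices such that
\[ \lim_{j\to\infty}\frac{[\Gamma:\Delta_{j+1}]}{[\Gamma:\Delta_j]}=1. \]
If $k$ has characteristic zero, we can arrange that $[\Gamma:\Delta_{j+1}]\le[\Gamma:\Delta_j]+[\Gamma:\Delta_j]^{1-\eta}$ for some $\eta>0$ and all $j$.
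\end{thm}

After discarding finitely many subgroups, we obtain Bertrand's postulate with any constant greater than $1$. For normal subgroups we have the following.

\begin{thm}\label{Normal}
Let $\Gamma$ be a finitely generated group with an infinite representation over a field $k$. There are a finite index normal subgroup $\Gamma_0$, a constant $C$, and an infinite family $\{N_j\}$, normal in $\Gamma$ and prime in $\Gamma_0$, such that
\[ [\Gamma:N_j]<[\Gamma:N_{j+1}]\le C[\Gamma:N_j]. \]
If $k$ has characteristic zero, we can arrange that $[\Gamma:N_{j+1}]\le[\Gamma:N_j]+[\Gamma:N_j]^{1-\eta}$ for some $\eta>0$ and all $j$.
\end{thm}

The examples of Section \ref{Examples} show that $\Gamma_0$ cannot be replaced by $\Gamma$ here. They also show that in positive characteristic $C$ may have to be arbitrarily large.

Question 2 requires an invariant of Larsen \cite{Larsen}. The \emph{quotient dimension} $d$ of $\Gamma$ is the least dimension of a complex linear algebraic group that contains an infinite quotient of $\Gamma$. If there is no such group, then $d=\infty$ and $1/d=0$. A property holds for \emph{almost all} $x$ if the set of exceptions in $[1,X]$ has Lebesgue measure $o(X)$.

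\begin{thm}\label{Legendre}
Let $\Gamma$ be a finitely generated group of quotient dimension $d<\infty$, and set $E(x)=\exp((\log x)^{3/4})$.
\begin{itemize}
\item[(a)] For almost all $x$, there is a normal subgroup $N$ of $\Gamma$ with
\[ x\le[\Gamma:N]\le x+x^{1-1/d}E(x). \]
\item[(b)] For all sufficiently large $x$, there is a normal subgroup $N$ of $\Gamma$ with
\[ x\le[\Gamma:N]\le x+x^{1-1/(2d)}E(x). \]
\end{itemize}
\end{thm}

The closest earlier result is Larsen's theorem \cite[Theorem 0.3]{Larsen}. It says that for a finitely generated group with infinite profinite completion, the series $\sum i^{-s}$, taken over the orders $i$ of the finite quotients, has abscissa of convergence $1/d$. Conder, Verret and Young \cite{CVY} determined the natural density of this set of orders. These are counting results, and they do not locate orders in short intervals. Larsen's theorem does show that the exponent in (a) is optimal.

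\begin{cor}\label{Threshold}
Let $\Gamma$ be any finitely generated group, let $d\le\infty$ be its quotient dimension, and let $0\le\theta<1$. If $\theta>1-1/d$, then almost every interval $[x,x+x^\theta]$ contains the index of a normal subgroup. If $\theta<1-1/d$, then almost none does.

Moreover, $\Gamma$ has an infinite complex representation if and only if it has an infinite family of normal subgroups with $[\Gamma:N_j]<[\Gamma:N_{j+1}]\le[\Gamma:N_j]+[\Gamma:N_j]^{1-\eta}$ for some $\eta>0$.
\end{cor}

We expect the exponent $1-1/d+\eps$ to be valid for all large $x$, but we do not prove this. For one plane crystallographic group it would imply that the gaps between sums of two squares are $O(x^\eps)$; see Section \ref{Examples}.

Our last result concerns the application for which the gap estimates of \cite{BM} were designed. Let $\mu$ be the Haar probability measure on the profinite completion $\wh\Gamma$. For $\gamma\in\wh\Gamma$, let $\D(\gamma)$ and $\D^\lhd(\gamma)$ be the least index of an open subgroup, respectively an open normal subgroup, that omits $\gamma$. Their integrals are the \emph{residual averages} $\Ave(\Gamma)$ and $\Ave^\lhd(\Gamma)$. These are finite for finitely generated linear groups over $\C$ by \cite[Theorems 1.3 and 1.4]{BM}.

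\begin{thm}\label{Average}
Let $\Gamma$ be a finitely generated group with an infinite representation over some field. There are $c,\theta>0$ such that
\[ \mu\{\gamma:\D^\lhd(\gamma)>x\}\le\exp(-cx^{\theta}) \]
for all large $x$, and we can take $\theta=1/d$ when the quotient dimension $d$ is finite. In particular, $\Ave(\Gamma)$, $\Ave^\lhd(\Gamma)$, and all moments of $\D$ and $\D^\lhd$ are finite.
\end{thm}

The left side is the reciprocal of the normal intersection growth of Biringer, Bou-Rabee, Kassabov and Matucci \cite{BBKM}. Their computation for $\SL(n,\Z)$, $n\ge3$, shows that the exponent $1/d$ cannot be increased.

\paragraph{Article layout.}
Section \ref{Prelim} collects the tools. Theorems \ref{Prime} and \ref{Normal} are proved in Section \ref{Zero} for groups of finite quotient dimension and in Section \ref{Positive} for the remaining groups. Section \ref{Short} contains the proofs of Theorem \ref{Legendre} and Corollary \ref{Threshold}, and Section \ref{Averages} that of Theorem \ref{Average}. The examples are in Section \ref{Examples}.

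\section{Preliminaries}\label{Prelim}

\paragraph{1. Prime families.}
A family is prime exactly when $\Gamma$ acts transitively on $\prod\Gamma/\Delta_j$ for every finite subfamily. Hence subfamilies of a prime family are prime, and so is any family of intersections of disjoint finite subfamilies. Enlarging the subgroups also preserves the property. The next lemma lifts prime families from a finite index subgroup.

\begin{lemma}\label{Lift}
Let $\Gamma_0$ have finite index in $\Gamma$, and let $\{N_j\}$ be normal in $\Gamma$ and prime in $\Gamma_0$. If $N_j\le\Delta_j\le\Gamma$ and $\Gamma_0\Delta_j=\Gamma$ for all $j$, then $\{\Delta_j\}$ is prime in $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma_0$ acts transitively on $\Gamma/\Delta_j$ through $\Gamma_0/N_j$. It maps onto every finite product $\prod\Gamma_0/N_j$, so it is transitive on $\prod\Gamma/\Delta_j$.
\end{proof}

\paragraph{2. Specialization.}
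The following lemma is standard; compare \cite[Lemma 3.1]{BG}.

\begin{lemma}\label{Special}
Let $\Lambda\le\GL(n,k)$ be finitely generated and infinite. There are a subring $R$ of $k$ with $\Lambda\le\GL(n,R)$ and a homomorphism from $R$ to a global field of the same characteristic under which $\Lambda$ has infinite image.
\end{lemma}

\begin{proof}
The field $k$ is not algebraic over a finite field, so it contains $k_0=\Q$ or $k_0=\F_p(t)$. Let $R$ be the $k_0$--algebra generated by the entries of $\Lambda$. By Noether normalization, $R$ is generated by finitely many elements, say $r$, as a module over a polynomial ring $R_0$ over $k_0$. Only finitely many roots of unity have degree at most $nr$ over $k_0$. So there is an $M\geq 1$ that is divisible by the order of every torsion element of $\GL(n,K)$ whenever $[K:k_0]\le r$.

By Schur's theorem, $\Lambda$ has an element $\gamma$ of infinite order. Let $a$ be a nonzero entry of $\gamma^M-1$. As $R$ is a domain integral over $R_0$, the ideal $aR$ contains a nonzero $a_0\in R_0$. Choose a $k_0$--point at which $a_0$ does not vanish and a maximal ideal $\mathfrak m$ of $R$ above it. Then $[R/\mathfrak m:k_0]\le r$ and $a\notin\mathfrak m$, so $\gamma$ has infinite order modulo $\mathfrak m$.
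\end{proof}

\paragraph{3. Strong approximation.}
We write $\wt H$ for the simply connected cover of a connected semisimple group $H$. The first statement below is due to Nori \cite{Nori} and Weisfeiler \cite{Weis}. The second is Pink's theorem \cite[Theorem 0.2]{Pink00}, applied to the minimal model provided by \cite[Theorem 3.6]{Pink98}.

\begin{itemize}
\item[(S1)] Let $H$ be a connected semisimple $\Q$--group and $\Lambda\le\wt H(\Q)$ a finitely generated Zariski dense subgroup. For some finite set $\Sigma$ of primes, $\Lambda$ is a dense subgroup of $\prod_{p\notin\Sigma}\wt H(\Z_p)$.
\item[(S2)] Let $\Lambda$ be a finitely generated Zariski dense subgroup of a connected, absolutely simple, adjoint group over a global function field. There are a global function field $K$, a connected, absolutely simple, adjoint $K$--group $H$, and an embedding $\Lambda\le H(K)$ with the following property. For some finite set $\Sigma$ of places, the canonical lifts to $\wt H(K)$ of the commutators of $\Lambda$ generate a dense subgroup of $\prod_{v\notin\Sigma}\wt H(\mathcal O_v)$.
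\end{itemize}

\paragraph{4. Distribution of primes.}
We call a set $P$ of primes \emph{regular of density} $\kappa>0$ if
\[ \sum_{p\in P,\ p\le y}\log p=\kappa y+O(y/\log y). \]
Let $P$ consist of all but finitely many of the primes that split completely in a Galois number field. By the Prime Ideal Theorem, $P$ is regular. By the Chebotarev theorem in short intervals of Balog and Ono \cite{BO}, there is an $\eta_0>0$ such that
\begin{equation}\label{Hoheisel}
P\cap[y,y+y^{1-\eta_0}]\ne\emptyset\quad\text{for all large }y.
\end{equation}

We also need a standard consequence of the Vinogradov--Korobov zero-free region. Here the sum is over all primes.

\begin{lemma}\label{VK}
As $U\to\infty$, uniformly for $\exp(U^{0.7})\le Z\le\exp U$ and $|\tau|\le\exp(4U)$,
\[ \sum_{Z<p\le2Z}p^{i\tau}\log p=\int_Z^{2Z}y^{i\tau}\,dy+o(Z). \]
\end{lemma}

\begin{proof}
By \cite[Theorem 8.29]{IK}, for large $U$ the function $\zeta'/\zeta(s)+1/(s-1)$ is holomorphic and $O(U)$ in the region $\operatorname{Re}s\ge1-U^{-0.68}$, $|\operatorname{Im}s|\le\exp(6U)$. Apply Perron's formula to $-\zeta'/\zeta(s-i\tau)$, truncated at height $\exp(5U)$, and move the contour to $\operatorname{Re}s=1-U^{-0.68}$. The pole at $1+i\tau$ gives the integral. The remaining terms, including the prime powers, contribute $O(ZU^{3}\exp(-U^{0.02}))$.
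\end{proof}

\section{Controlling gaps in characteristic zero}\label{Zero}

As in \cite{BM} and \cite{Larsen}, our subgroups come from reduction modulo primes. We need exact indices at levels $p$ and $p^2$, and we need the subgroups to be normal in all of $\Gamma$.

\paragraph{1. The main proposition.}

\begin{prop}\label{Levels}
Let $\Gamma$ be finitely generated of quotient dimension $d<\infty$. There are a finite index normal subgroup $\Gamma_0$, a set $P$ consisting of all but finitely many of the primes that split completely in some Galois number field, and polynomials $f,g\in\Q[t]$ with $\deg f=d$ and $\deg g\ge1$, as follows. For each $p\in P$ there are normal subgroups $N(p^2)\le N(p)\le\Gamma_0$ of $\Gamma$ such that:
\begin{itemize}
\item[(a)] $[\Gamma_0:N(p)]=f(p)$ and $[\Gamma_0:N(p^2)]=p^df(p)$;
\item[(b)] the family $\{N(p^2)\}_{p\in P}$ is prime in $\Gamma_0$;
\item[(c)] some subgroup $\Delta(p)\ge N(p)$ satisfies $\Gamma_0\Delta(p)=\Gamma$ and $[\Gamma:\Delta(p)]=g(p)$.
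\end{itemize}
\end{prop}

Fix $\rho\colon\Gamma\to G(\C)$ with Zariski dense image and $\dim G=d$. If $J$ is a closed connected normal subgroup of $G$ other than $G^\circ$, then $\Gamma$ has infinite image in $G/J$, so $J=1$ by the minimality of $d$. Taking $J$ to be the radical, the derived subgroup, or the unipotent radical of $G^\circ$, we find that $G^\circ$ is a vector group, a torus, or semisimple. This trichotomy is due to Larsen \cite[Lemma 1.2]{Larsen}, and the first step of the next paragraph follows \cite[Proposition 1.3]{Larsen}.

\paragraph{2. The commutative case.}
Suppose that $G^\circ$ is commutative. Set $\Gamma_0=\rho^{-1}(G^\circ)$, $F=\Gamma/\Gamma_0$, and $A=\rho(\Gamma_0)$. Then $A$ is a finitely generated $F$--module and is Zariski dense in $G^\circ$. Let $M$ be $A$ modulo torsion.

If $G^\circ$ is a vector group, restricting linear forms to $A$ embeds a $d$--dimensional $F$--module in $\Hom(M,\C)$. If $G^\circ$ is a torus with character lattice $X$, restriction embeds $X\otimes\Q$ in
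\[ \Hom(A,\C^\times)\otimes\Q=\Hom(M,\Q)\otimes_\Q(\C^\times\otimes\Q), \]
which is a direct sum of copies of the $F$--module $\Hom(M,\Q)$. In both cases $M\otimes\C$ has an irreducible quotient $V$ with $\dim V\le d$. Since $H^2(F,V)=0$, the map $\Gamma_0\to V$ extends to a homomorphism $\Gamma\to V\rtimes F$. Its image is infinite, so $\dim V=d$.

By Brauer's theorem, $V$ has a form $V_K$ over the field $K$ generated by the roots of unity of order $|F|$. There is a nonzero $F$--map $M\to V_K$, and its image spans $V_K$ by irreducibility. Let $P$ be the set of primes $p\equiv1\pmod{|F|}$. For $p\in P$, embed $K$ in $\Q_p$. The $\Z_p$--span of the image of $M$ in $V_K\otimes_K\Q_p$ is an $F$--invariant lattice $L_p$ of rank $d$. For $a=1,2$, let $N(p^a)$ be the kernel of the surjection $\Gamma_0\to L_p/p^aL_p$.

These subgroups are normal in $\Gamma$, and (a) holds with $f(t)=t^d$. The indices for different $p$ are coprime, which gives (b). By the Schur--Zassenhaus theorem, $\Gamma_0/N(p)$ has a complement in $\Gamma/N(p)$. Its preimage gives (c) with $g(t)=t^d$.

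\paragraph{3. The semisimple case.}
Suppose that $G^\circ$ is semisimple. Let $S$ be the adjoint Chevalley group scheme of the same type, $\mathfrak s$ its Lie algebra, and $z$ the order of the center of $\wt S(\C)$. The algebraic group $\Aut(\mathfrak s)$ is defined over $\Q$, has identity component $S$, and contains the infinite group $\operatorname{Ad}\rho(\Gamma)$. Lemma \ref{Special} yields a homomorphism
\[ \sigma\colon\Gamma\longrightarrow\Aut(\mathfrak s)(K) \]
with infinite image, where $K$ is a number field. Enlarge $K$ so that it is Galois and contains the roots of unity of order $z$. By the minimality of $d=\dim S$, the Zariski closure of $\sigma(\Gamma)$ contains $S$. Thus the finite index subgroup $\Gamma_1=\sigma^{-1}(S(K))$ has Zariski dense image in $S$.

Let $H$ be the identity component of the Zariski closure of $\sigma(\Gamma_1)$ in the $\Q$--group $\Res_{K/\Q}S$. Over $K$ the latter is a product of copies of $S$, and $H$ maps onto each of them. The radical of $H$ is therefore trivial. The cokernel of $\wt H(\Q)\to H(\Q)$ is abelian of finite exponent. As $\Gamma_1$ is finitely generated, there is a finite index normal subgroup $\Gamma_0$ of $\Gamma$ such that $\sigma(\Gamma_0)$ lies in the image of $\wt H(\Q)$. The preimage of $\sigma(\Gamma_0)$ in $\wt H(\Q)$ is finitely generated and Zariski dense, so (S1) applies to it.

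The projection $H_K\to S_K$ onto the factor indexed by the identity of $K$ lifts to a surjection $\wt H_K\to\wt S_K$. Both groups are semisimple and simply connected, so this is the projection onto a direct factor. Let $P$ be the set of sufficiently large primes that split completely in $K$, and fix an embedding $K\to\Q_p$ for each $p\in P$. Then $\sigma(\Gamma)$ preserves $\mathfrak s(\Z_p)$, and $\wt H(\Z_p)$ maps onto $\wt S(\Z_p)$. For $a=1,2$, let $N(p^a)$ be the intersection of $\Gamma_0$ with the kernel of the action of $\Gamma$ on $\mathfrak s(\Z/p^a\Z)$. It is normal in $\Gamma$.

By (S1), the image of $\Gamma_0$ in a finite product of groups $S(\Z/p^a\Z)$, taken over distinct primes of $P$, is the product of the images of the groups $\wt S(\Z/p^a\Z)$. This gives (b). Since $p\equiv1\pmod z$, the kernel of $\wt S(\Z/p^a\Z)\to S(\Z/p^a\Z)$ has order $z$. By smoothness, $|\wt S(\Z/p^2\Z)|=p^d|\wt S(\F_p)|$. So (a) holds with $f(p)=|\wt S(\F_p)|/z$, which is a polynomial in $p$ of degree $d$.

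Finally, let $\Delta(p)/N(p)$ be the normalizer in $\Gamma/N(p)$ of a Sylow $p$--subgroup of $\Gamma_0/N(p)$. The Frattini argument gives $\Gamma_0\Delta(p)=\Gamma$. The index of $\Delta(p)$ is the number of Sylow $p$--subgroups of $\wt S(\F_p)$. This is $g(p)$, where $g$ is the Poincar\'e polynomial of the Weyl group. Proposition \ref{Levels} follows. \qed

\paragraph{4. Proof of Theorems \ref{Prime} and \ref{Normal} when $d<\infty$.}
Note that $d<\infty$ whenever $k$ has characteristic zero, since finitely generated subfields of $k$ embed in $\C$. The family $\{N(p)\}$ is normal in $\Gamma$ and prime in $\Gamma_0$. The family $\{\Delta(p)\}$ is prime in $\Gamma$ by Lemma \ref{Lift}. In each family the index is a polynomial $h(p)$ of some degree $b\ge1$. If $p<p'$ are large consecutive members of $P$, then (\ref{Hoheisel}) gives
\[ 0<h(p')-h(p)\ll p^{b-\eta_0}. \]
Take $0<\eta<\eta_0/b$ and discard finitely many primes. \qed

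\section{Controlling gaps in positive characteristic}\label{Positive}

In this section $\Gamma$ is finitely generated, has an infinite representation in characteristic $p>0$, and has $d=\infty$. No finite index subgroup of $\Gamma$ maps onto $\Z$, since induction would then give an infinite complex representation. Hence no infinite quotient of $\Gamma$ is virtually solvable.

The residue fields now have orders that are powers of $p$, so the Prime Number Theorem no longer makes the ratios tend to $1$. We compensate by varying a subgroup of a maximal torus.

\paragraph{1. Many simple quotients.}

\begin{prop}\label{Blocks}
There are a normal subgroup $\Gamma_0$ of finite index $n$, an irreducible root system $\Phi$, and a power $q$ of $p$ with the following property. Let $T_e$ be the simple Chevalley group of type $\Phi$ over $\F_{q^e}$. For every large $e$ there is a set $\mathcal N_e$ of $\gg q^e/e$ normal subgroups $N$ of $\Gamma$ with $N\le\Gamma_0$ and $\Gamma_0/N\cong T_e^n$. The union of the $\mathcal N_e$ is prime in $\Gamma_0$.
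\end{prop}

\begin{proof}
By Lemma \ref{Special}, $\Gamma$ has an infinite representation over a global function field. Its image is not virtually solvable. So, after a finite extension of the field, some finite index subgroup $\Gamma_1$ has Zariski dense image in a connected, absolutely simple, adjoint group. Let $K$, $H$, $\Sigma$ be given by (S2). Let $\Phi$ be the root system of $H$ and $z$ the order of its fundamental group.

For a place $v\notin\Sigma$ with residue field $k_v$, let $T(v)$ be the image of $\wt H(k_v)$ in $H(k_v)$. After enlarging $\Sigma$, the group $\Gamma_1$ maps to $H(k_v)$, and $T(v)$ is a nonabelian simple normal subgroup whose index divides $z$. By (S2), the image of $\Gamma_1$ in any finite product $\prod H(k_v)$ contains $\prod T(v)$.

Choose a finite index normal subgroup $\Gamma_0$ of $\Gamma$ that lies in every subgroup of $\Gamma_1$ of index at most $z$. Its image in $\prod H(k_v)$ is a normal subgroup of $\prod T(v)$ of index at most $[\Gamma_1:\Gamma_0]$. Enlarge $\Sigma$ so that $|T(v)|>[\Gamma_1:\Gamma_0]$ for all $v\notin\Sigma$. Then $\Gamma_0$ maps onto $\prod T(v)$. In particular, the surjections $\Gamma_0\to T(v)$ have distinct kernels.

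Let $K'$ be a finite separable extension of $K$ that splits $H$, and let $\F_q$ be its field of constants. The field $K'$ has $(1+o(1))q^e/e$ places of degree $e$. All but $O(q^{e/2})$ of them have the same residue field as the place of $K$ below them. Thus $T(v)\cong T_e$ for $\gg q^e/e$ places $v$.

It follows that the finite set $\mathcal K_e$ of all normal subgroups of $\Gamma_0$ with quotient $T_e$ has $\gg q^e/e$ members. The group $\Gamma/\Gamma_0$ permutes $\mathcal K_e$, and the orbit lengths divide $n$. By collecting orbits of equal length, we partition all but at most $n^2$ members of $\mathcal K_e$ into invariant blocks of size exactly $n$. Let $\mathcal N_e$ consist of the intersections of the blocks. Distinct normal subgroups with nonabelian finite simple quotients always form a prime family, and the remaining assertions follow.
\end{proof}

Let $r$ be the rank of $\Phi$ and $b$ the number of roots. We have
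\begin{equation}\label{Order}
|T_e|=(1+o(1))\,q^{(b+r)e}/z_e,\qquad 1\le z_e\le z\le r+1<q^{b+r}.
\end{equation}
So for large $e$ the orders $|T_e|$ increase strictly, with bounded ratios. Choosing one subgroup from each $\mathcal N_e$ completes the proof of Theorem \ref{Normal}.

\paragraph{2. Supplements of adjustable index.}
Fix a prime $\ell$ that does not divide $pz$.

\begin{lemma}\label{Supplement}
There are numbers $\alpha_e=(1+o(1))q^{be}$ with the following property. If $N\in\mathcal N_e$ and $m\geq 1$ is a power of $\ell$ dividing $q^e-1$, then some subgroup $\Delta(N,m)\ge N$ satisfies
\[ \Gamma_0\Delta(N,m)=\Gamma,\qquad[\Gamma:\Delta(N,m)]=(\alpha_em^r)^n. \]
\end{lemma}

\begin{proof}
Write $T=T_e$. Let $T^*$ be the group of $\F_{q^e}$--points of the split adjoint group of type $\Phi$, and let $A\cong(\F_{q^e}^\times)^r$ be its standard split torus. Then $T^*=TA$, and $[T^*:T]$ divides $z$. By Steinberg's theorem \cite[Theorems 2.5.1 and 2.5.12]{GLS}, we have $\Aut(T)=T^*\rtimes\Psi$, where the group $\Psi$ generated by the field and graph automorphisms normalizes $A$. Set $\alpha_e=[T^*:A]$.

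The subgroup $A^m$ of $m$th powers is characteristic in $A$. Its index $m^r$ is prime to $z$, so $TA^m=T^*$. Hence $B=A^m\Psi$ is a subgroup of $\Aut(T)$ of index $\alpha_em^r$ with $TB=\Aut(T)$.

Conjugation gives a homomorphism from $\Gamma$ to $\Aut(\Gamma_0/N)=\Aut(T)\wr\operatorname{Sym}(n)$. It kills $N$ and maps $\Gamma_0$ onto $T^n$. The group $T^n$ is transitive on the $(\alpha_em^r)^n$ cosets of $B\wr\operatorname{Sym}(n)$. Take $\Delta(N,m)$ to be the preimage of $B\wr\operatorname{Sym}(n)$.
\end{proof}

\paragraph{3. Proof of Theorem \ref{Prime} when $d=\infty$.}
Set $\beta=bn\log q$ and $\beta'=rn\log\ell$. We claim that for large real $y$ there are integers $e,e'\ge y/(3\beta)$ and a power $m$ of $\ell$ dividing $q^e-1$ such that
\begin{equation}\label{Approx}
n\log(\alpha_em^r\alpha_{e'})=y+o(1).
\end{equation}
Fix $\eps>0$. As $\beta'/\beta$ is irrational, there is an $a_0$ such that the numbers $a\beta'$ with $0\le a\le a_0$ are $\eps$--dense modulo $\beta$. Let $e_0$ be the order of $q$ modulo $\ell^{a_0}$. Given $y$, choose $a\le a_0$ and an integer $s$ with $|a\beta'+s\beta-y|\le\eps$. Let $e$ be a multiple of $e_0$ nearest to $s/2$, and set $e'=s-e$ and $m=\ell^a$. Once $y$ is large in terms of $\eps$, we have $e,e'\ge y/(3\beta)$, and the error in (\ref{Approx}) is at most $2\eps$. This proves the claim.

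For each large $j$ in turn, apply the claim with $y=\sqrt j$. Both $\mathcal N_e$ and $\mathcal N_{e'}$ have more than $2j$ members. So we can choose distinct $N\in\mathcal N_e$ and $N'\in\mathcal N_{e'}$ that were not chosen at an earlier step. Set
\[ \Delta_j=\Delta(N,m)\cap\Delta(N',1). \]
By Lemma \ref{Lift}, the subgroups being intersected form a prime family in $\Gamma$. Hence $\{\Delta_j\}$ is prime, and $\log[\Gamma:\Delta_j]=\sqrt j+o(1)$.

Now keep only those $\Delta_j$ whose index exceeds all earlier indices. If $j<j'$ are consecutive among those kept, then
\[ 1<\frac{[\Gamma:\Delta_{j'}]}{[\Gamma:\Delta_j]}\le\frac{[\Gamma:\Delta_{j'}]}{[\Gamma:\Delta_{j'-1}]}=1+o(1). \]
This completes the proof. \qed

\section{Proof of Theorem \ref{Legendre}}\label{Short}

The gaps from Section \ref{Zero} depend on the number field. To remove this dependence we use composite levels, with one large prime factor and several small ones. The scheme is familiar from work on smooth numbers and multiplicative functions in short intervals; see Balog \cite{Balog} and Matom\"aki and Radziwi\l\l\ \cite{MR1,MR2}. When $f(t)=t^d$, a sharper form of part (a) already follows from \cite[Corollary 1.2]{MR2}.

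In the semisimple case the index is not a power of the level. At the frequencies $t$ that we need, the lower order terms of $f$ are not negligible in $f(p)^{it}$. We eliminate them by comparing the levels $pp'^2$ and $p^2p'$, whose indices have ratio exactly $(p'/p)^d$.

\paragraph{1. The main proposition.}
Let $P$ be a regular set of primes of density $\kappa$, and let $f$ be a real polynomial of degree $d\ge1$ that is positive on $P$. Let $\mathcal M(P)$ be the set of cube-free positive integers with all prime factors in $P$. Define $u$ on $\mathcal M(P)$ by
\[ u(p)=\frac1d\log f(p),\qquad u(p^2)=u(p)+\log p, \]
and $u(mm')=u(m)+u(m')$ for coprime $m,m'$. There is a constant $c_0$ with
\begin{equation}\label{Expand}
u(p)=\log p+c_0+O(1/p).
\end{equation}
Implied constants in this section may depend on $P$ and $f$.

\begin{prop}\label{Analytic}
Set $\delta=\delta(U)=\exp(-U+U^{0.72})$. As $U\to\infty$, the set of $v\in[U,U+1]$ such that $[v,v+\delta]$ contains no value of $u$ has measure $o(1)$.
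\end{prop}

For a finite measure $\nu$ on the line, write $\wh\nu(t)=\int\exp(ity)\,d\nu(y)$. Let $\nu_Z$ be the distribution of $u(pp'^2)$, where $(p,p')$ is a uniformly chosen ordered pair of distinct primes in $P\cap(Z,2Z]$.

\begin{lemma}\label{Decay}
There are constants $t_0\ge1$ and $0<\omega<1$ such that, for large $U$, we have $|\wh\nu_Z(t)|\le\omega$ whenever $\exp(U^{0.7})\le Z\le\exp U$ and $t_0\le|t|\le\exp(3U)$.
\end{lemma}

\begin{proof}
We have $u(pp'^2)=u(p)+u(p')+\log p'$. Pairing $(p,p')$ with $(p',p)$ shows that $|\wh\nu_Z(t)|$ is at most the average of
\begin{equation}\label{Cosine}
\tfrac12|p^{it}+p'^{it}|=\left|\cos\left(\tfrac12t\log(p/p')\right)\right|.
\end{equation}
Let $\Pi$ be the set of all primes in $(Z,2Z]$, so that $|P\cap\Pi|=(\kappa+o(1))|\Pi|$. For a fixed $J$ and integers $1\le h\le J$, Lemma \ref{VK} gives
\[ \Big|\sum_{p\in\Pi}p^{iht}\Big|\le\Big(\frac{3}{ht_0}+o(1)\Big)|\Pi|. \]
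By the Erd\H{o}s--Tur\'an inequality, the points $t\log p$ with $p\in\Pi$ have discrepancy $O(1/J+1/t_0)+o(1)$ modulo $2\pi$. Choose $J$ and $t_0$ so that this is at most $\kappa/8$ for large $U$.

An arc of length $\pi\kappa/4$ then contains at most $\kappa|\Pi|/4\le|P\cap\Pi|/3$ of these points. So for each $p'$, at least two thirds of the primes $p\in P\cap\Pi$ have $t\log(p/p')$ at distance at least $\pi\kappa/8$ from $2\pi\Z$. By (\ref{Cosine}), we can take $\omega=\frac13+\frac23\cos(\pi\kappa/16)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Analytic}]
We begin with the small primes. Let $s$ be the least integer with $\omega^s\le1/U$, so $s=O(\log U)$. Set
\[ Z_j=2^j\exp(U^{0.7}),\qquad\nu=\nu_{Z_1}*\dots*\nu_{Z_s}. \]
By (\ref{Expand}), each $\nu_{Z_j}$ is supported within $O(1)$ of $3\log Z_j$. Hence the probability measure $\nu$ is supported in an interval $[a,a+L]$ with $0\le a=O(U^{0.7}\log U)$ and $L=O(\log U)$. By Lemma \ref{Decay},
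\begin{equation}\label{Small}
|\wh\nu(t)|\le1/U\qquad(t_0\le|t|\le\exp(3U)).
\end{equation}

Next we treat the large prime. Set $I=[U-a-L,\,U-a+2]$. Let $\lambda$ be the measure with mass $(\log p)/p$ at $u(p)$ for each $p\in P$ with $\log p+c_0\in I$. Let $\lambda_0$ be $\kappa$ times Lebesgue measure on $I$. For large $U$, the primes occurring in $\lambda$ satisfy $\log p\asymp U$ and exceed both $1/\delta$ and $2Z_s$. The intervals $(Z_j,2Z_j]$ are disjoint, so every atom of $\lambda*\nu$ is a value of $u$.

Partial summation, the regularity of $P$, and (\ref{Expand}) give
\begin{equation}\label{Low}
\wh\lambda(t)-\wh\lambda_0(t)\ll\frac{\log U}{U}+\sum_{p>1/\delta}\frac{\log p}{p^2}=o(1)\qquad(|t|\le t_0).
\end{equation}
In particular, $\lambda$ and $\lambda_0$ both have total mass $O(\log U)$.

Consider the primes of $\lambda$ for which $u(p)$ lies in a given interval of length $\delta$. By (\ref{Expand}), they lie in an interval $[y,y+O(\delta y)]$ with $y\ge1/\delta$. There are $O(\delta y)$ of them, each of mass $O(U/y)$. So $\lambda$ gives mass $O(\delta U)$ to every interval of length $\delta$.

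Let $\varphi$ be $1/\delta$ times the indicator function of $[-\delta,0]$, and set $\psi=(\lambda-\lambda_0)*\varphi$. We have shown that $\|\psi\|_\infty\ll U$ and $\|\psi\|_1\ll\log U$. Therefore $\|\psi\|_2^2\ll U\log U$. By Plancherel's theorem,
\[ 2\pi\|\psi*\nu\|_2^2=\int_{-\infty}^\infty|\wh\psi(t)|^2\,|\wh\nu(t)|^2\,dt. \]
The range $|t|\le t_0$ contributes $o(1)$, by (\ref{Low}). The range $t_0\le|t|\le\exp(3U)$ contributes $O(U^{-2}\|\psi\|_2^2)=o(1)$, by (\ref{Small}). In the remaining range we use $|\wh\psi(t)|\ll(\log U)/(\delta|t|)$ and obtain $O((\log U)^2\delta^{-2}\exp(-3U))=o(1)$. Thus $\|\psi*\nu\|_2=o(1)$.

Let $v\in[U,U+1]$. The choice of $I$ ensures that $(\lambda_0*\varphi*\nu)(v)=\kappa$. If $[v,v+\delta]$ contains no value of $u$, then $(\lambda*\varphi*\nu)(v)=0$, and so $|(\psi*\nu)(v)|=\kappa$. The set of such $v$ has measure at most $\kappa^{-2}\|\psi*\nu\|_2^2=o(1)$.
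\end{proof}

\paragraph{2. Proof of Theorem \ref{Legendre}.}
Take $\Gamma_0$, $P$, and $f$ from Proposition \ref{Levels}, and set $n=[\Gamma:\Gamma_0]$. For $m=\prod p^{a_p}\in\mathcal M(P)$, the subgroup $N(m)=\bigcap N(p^{a_p})$ is normal in $\Gamma$. By parts (a) and (b) of that proposition,
\[ [\Gamma:N(m)]=n\exp(d\,u(m)). \]
Write $x=n\exp(dv)$. If $u(m)\in[v,v+\eps]$ with $\eps\le1/d$, then
\begin{equation}\label{Convert}
x\le[\Gamma:N(m)]\le x+2d\eps x.
\end{equation}

For $v\in[U,U+1]$ we have $\delta(U)\ll x^{-1/d}\exp((\log x)^{0.72})$. By Proposition \ref{Analytic} and (\ref{Convert}), the values of $x$ between $n\exp(dU)$ and $n\exp(d(U+1))$ for which (a) fails have measure $o(\exp(dU))$. Summing over integers $U$ proves (a).

For (b), distribute the primes of $P$ alternately between two sets $P_1$ and $P_2$. Both are regular of density $\kappa/2$. Given a large $v$, set $U=(v-1)/2$. Let $W_j$ be the set of $w\in[U,U+1]$ such that $[w,w+\delta(U)]$ meets $u(\mathcal M(P_j))$. By Proposition \ref{Analytic}, $W_1$ and $v-W_2$ are subsets of $[U,U+1]$ of measure greater than $1/2$, so they intersect. This gives $m_j\in\mathcal M(P_j)$, necessarily coprime, with
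\[ u(m_1m_2)\in[v,v+2\delta(U)]. \]
Now $\delta(U)\ll x^{-1/(2d)}\exp((\log x)^{0.72})$, and (b) follows from (\ref{Convert}). \qed

\paragraph{3. Proof of Corollary \ref{Threshold}.}
The case $\theta>1-1/d$ follows from Theorem \ref{Legendre}(a). For every $\eps>0$, Larsen's theorem shows that $O(X^{1/d+\eps})$ integers up to $2X$ are indices of normal subgroups. This bound is trivial if $\wh\Gamma$ is finite. So the set of $x\le X$ for which $[x,x+x^\theta]$ contains such an index has measure $O(X^{\theta+1/d+\eps})$. If $\theta<1-1/d$ and $\eps$ is small, this is $o(X)$.

If $\Gamma$ has a family as in the last assertion, then $[x,x+x^{1-\eta}]$ contains an index for every large $x$. By what we just proved, $d<\infty$. The converse is part of Theorem \ref{Normal}. \qed

\section{Proof of Theorem \ref{Average}}\label{Averages}

The set $\{\gamma:\D^\lhd(\gamma)>x\}$ is the intersection of the open normal subgroups of index at most $x$. Suppose that a finite family $\mathcal F$ is normal in $\Gamma$ and prime in $\Gamma_0$, and that its members have index at most $x$ in $\Gamma$. Then
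\[ -\log\mu\{\gamma:\D^\lhd(\gamma)>x\}\ge\sum_{N\in\mathcal F}\log[\Gamma_0:N]. \]

If $d<\infty$, take the subgroups $N(p)$ of Proposition \ref{Levels} with $p\le c'x^{1/d}$, for a small constant $c'$. Since $P$ is regular, the sum is $\gg x^{1/d}$.

If $d=\infty$, take $\mathcal F=\mathcal N_e$ from Proposition \ref{Blocks}, where $e$ is the largest integer with $n|T_e|^n\le x$. By (\ref{Order}), the sum is
\[ |\mathcal N_e|\,n\log|T_e|\gg q^e\gg x^{1/(n(b+r))}. \]
This proves the tail bound. It implies that all moments of $\D^\lhd$ are finite, and $\D\le\D^\lhd$. \qed

\section{Three examples}\label{Examples}

\paragraph{1. The infinite dihedral group.}
Every proper normal subgroup of finite index in this group lies in one of its three subgroups of index two. Two members of a prime family cannot lie in a common proper subgroup. So there is no infinite family that is both normal and prime. Thus normality cannot be added to Theorem \ref{Prime}, and $\Gamma_0$ is needed in Theorem \ref{Normal}.

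\paragraph{2. Large gaps between normal subgroups.}

\begin{prop}
Let $p$ be an odd prime and let $\Gamma$ be the finitely generated group $\SL(p,\F_p[t])$. Every infinite family of normal subgroups with strictly increasing indices satisfies
\[ \limsup_{j\to\infty}\frac{[\Gamma:N_{j+1}]}{[\Gamma:N_j]}\ge\frac{p(p-2)}{p-1}>1. \]
\end{prop}

\begin{proof}
Set $R=\F_p[t]$ and let $N$ be normal of finite index. By the normal subgroup theorem of Bass \cite{Bass} and the congruence subgroup theorem of Bass, Milnor and Serre \cite{BMS}, $N$ is the preimage of a group of scalar matrices in $\SL(p,R/I)$ for some nonzero ideal $I$. These scalars are $p$th roots of unity, so they form a $p$--group. Hence $[\Gamma:N]=p^a\xi$ for some integer $a$, where
\[ \xi=\prod_{\mathfrak p\mid I}\ \prod_{j=2}^p\left(1-|R/\mathfrak p|^{-j}\right). \]
The product of $1-|R/\mathfrak p|^{-j}$ over all maximal ideals $\mathfrak p$ of $R$ equals $1-p^{1-j}$. Therefore
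\[ 1\ge\xi\ge\prod_{j=1}^{p-1}(1-p^{-j})>\frac{p-2}{p-1}. \]
So for every $a$, no index lies strictly between $p^a$ and $p^{a+1}(p-2)/(p-1)$.
\end{proof}

\paragraph{3. Sums of two squares.}
The group $\Gamma=\Z[i]\rtimes\langle i\rangle$ embeds in $\C\rtimes\langle i\rangle$, so it has quotient dimension $1$. A normal subgroup of finite index meets $\Z[i]$ in an ideal, and its index is $1$, $2$, or $4$ times the norm of that ideal. Every such index is a sum of two squares.

Thus Theorem \ref{Legendre}(b) with the exponent $1-1/d+\eps$ would bound the gaps between sums of two squares by $O(x^\eps)$. To our knowledge this is open, and the best bound is still the $O(x^{1/4})$ of Bambah and Chowla \cite{BC}. In the other direction, suppose that (\ref{Hoheisel}) holds for every $\eta_0<1$ and every Galois number field, as Cram\'er's model predicts. Then the subgroups $N(p)$ of Proposition \ref{Levels} give the exponent $1-1/d+\eps$ for all large $x$, for every finitely generated group of finite quotient dimension.

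\end{document}
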